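\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Convergence of the Yamabe flow on manifolds with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the porous medium equation with the critical exponent, i.e.\ the Yamabe flow, on closed manifolds of dimension three, four or five with edges of codimension two. We show that the flow converges to a metric of constant scalar curvature for arbitrary initial energy, and that the Yamabe infimum is attained. The hypotheses are that the cone angles are less than $2\pi$ and that no two-sphere meets the edges in the way that obstructs constant curvature on a conic sphere. Examples of unbounded solutions show that neither hypothesis can be dropped. The proof rests on a positive mass theorem at points of the edge.
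\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\in\{3,4,5\}$, let $M$ be a closed, connected and oriented $n$-manifold, and let $\Sigma\subset M$ be a closed oriented submanifold of codimension two with components $\Sigma_j$. Fix positive numbers $\beta_j\neq1$, and put $\beta(x)=\beta_j$ for $x\in\Sigma_j$ and $\beta(x)=1$ for $x\notin\Sigma$. Identify a neighborhood of $\Sigma$ with a disc bundle, with radial variable $\rho$ and connection form $\vartheta=d\theta+A$. We call a smooth metric $g$ on $M\setminus\Sigma$ an \emph{edge metric with cone angles $2\pi\beta_j$} if, near $\Sigma_j$,
\begin{equation}\label{edge}
g=\bar g+E,\qquad \bar g=d\rho^2+\beta_j^2\rho^2\vartheta^2+g_\Sigma,\qquad |\bar\nabla^kE|_{\bar g}\le C\rho^{\tau-k},\quad k=0,1,2.
\end{equation}
Here $g_\Sigma$ is a smooth metric on $\Sigma$, and $\tau\in[1,2]$ satisfies $\tau>(n-2)/2$. For $n\le4$ this class contains the edge-cone metrics of Atiyah and LeBrun \cite{AL}.

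Let $R$ be the scalar curvature of $g$ on $M\setminus\Sigma$. The conformal Laplacian $L=-\Delta+c_nR$, $c_n=\frac{n-2}{4(n-1)}$, is defined by its quadratic form on $H^1(M)$. With $p=\frac{n+2}{n-2}$, the \emph{Yamabe constant} is
$$
Y=\inf\{\langle Lu,u\rangle\,|\,u\in H^1(M),\ \|u\|_{L^{p+1}}=1\}.
$$
We study the problem
\begin{equation}\label{flow}
\partial_t(u^p)+Lu=\lambda(t)u^p,\qquad u(0)=u_0,\qquad \lambda(t)=\langle Lu,u\rangle\Big/\int_Mu^{p+1}.
\end{equation}
For $w=u^p$ this is the porous medium equation $w'-\Delta w^m=\lambda w-c_nRw^m$ with the critical fast diffusion exponent $m=\frac{n-2}{n+2}$. For the metric $u^{4/(n-2)}g$ it is, up to a constant change of speed, the volume preserving Yamabe flow. By a \emph{solution} we mean a positive continuous function on $[0,\infty)\times M$ that lies in $H^1(0,T;L^2(M))\cap C([0,T];H^1(M))$ for every $T$ and satisfies \eqref{flow}. Its long time behaviour turns out to depend on the topology of the pair $(M,\Sigma)$.

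\begin{definition}\label{bad}
Let all $\beta_j<1$. A continuous map $S:S^2\to M$ is a \emph{bad sphere} if, for some component $\Sigma_i$, its intersection numbers satisfy
$$
|S\cdot\Sigma_i|=1\qquad\text{and}\qquad\sum_{j\ne i}(1-\beta_j)\,|S\cdot\Sigma_j|<1-\beta_i .
$$
\end{definition}

There are no bad spheres if $\pi_2(M)=0$, or if each class $[\Sigma_j]$ is torsion or divisible by an integer greater than one, or if all angles are equal and $[\Sigma]=0$. Links in $S^3$ and smooth curves of degree at least two in $\mathbb{CP}^2$ are examples. Our main result is the following.

\begin{theorem}[Convergence]\label{main}
Let $g$ be an edge metric. Assume that all cone angles are less than $2\pi$ and that there is no bad sphere. Then, for any positive $u_0\in C(M)\cap H^1(M)$ with $\|u_0\|_{L^{p+1}}=1$, the problem \eqref{flow} has a unique solution. As $t\to\infty$ it converges uniformly on $M$ to a positive function $u_\infty$, and $u_\infty^{4/(n-2)}g$ has constant scalar curvature. Moreover, the infimum $Y$ is attained.
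\end{theorem}

On smooth manifolds of these dimensions, convergence for arbitrary energy is a theorem of Brendle \cite{Br}, which followed work of Ye \cite{Ye} and Schwetlick and Struwe \cite{SS}. It also covers quotients of smooth manifolds by finite groups. On manifolds with edges, Roidos \cite{Ro} obtained short time solutions of the porous medium equation from maximal $L^q$-regularity. He assumes a lower bound for the first nonzero eigenvalue of the link, which for a circle says exactly that the cone angle is less than $2\pi$. For the Yamabe flow, Bahuaud and Vertman proved short time existence \cite{BV1} and convergence in the negative case \cite{BV2}. In the positive case, Lye and Vertman \cite{LV} proved long time existence, and Carron, Lye and Vertman \cite{CLV} proved a concentration-compactness alternative and convergence under a low energy condition. The last two papers treat much more general singular spaces.

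Concerning the stationary problem, Akutagawa, Carron and Mazzeo \cite{ACM} showed that $Y$ is attained if it is strictly less than the local Yamabe constant, which Mondello \cite{Mo} computed for our singularities. Whether the strict inequality holds was left open there. Minimizers may fail to exist for large cone angles \cite{AM}, and constant scalar curvature metrics may fail to exist in the presence of isolated orbifold points \cite{Vi}. To our knowledge, both conclusions of Theorem \ref{main} are new for general cone angles. The next result shows that both hypotheses are needed.

\begin{theorem}[Unbounded solutions]\label{sharp}
In each of the following cases there is an edge metric with cone angle $2\pi\beta$ for which \eqref{flow} has an unbounded solution.\\
{\bf (i)} $\beta>1$ and $(M,\Sigma)=(S^n,S^{n-2})$.\\
{\bf (ii)} $\beta<1$ and $(M,\Sigma)=(S^2\times S^1,\{\mathrm{pt}\}\times S^1)$.
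\end{theorem}

The inequality in Definition \ref{bad} is familiar from surfaces. A conic two-sphere on which one angle deficit exceeds the sum of the others violates Troyanov's condition \cite{Tr} and has no metric of constant curvature; see \cite{MRS} for the corresponding flow. Here the inequality enters through the \emph{mass} $\m(x)$, defined in Section 3. If $g$ is flat near $x$, the mass is a positive multiple of the constant term of the Green function $G_x$ of $L$.

\begin{theorem}[Positive mass]\label{pmt}
Under the assumptions of Theorem \ref{main}, let $Y>0$. Then $\m(x)\ge0$ for every $x\in M$. If $\m(x)=0$, then $G_x^{4/(n-2)}g$ is Ricci flat.
\end{theorem}

For $x\notin\Sigma$ this is close to a theorem of Li and Mantoulidis \cite{LM}. The new case is $x\in\Sigma$, where the blown-up manifold is asymptotic to the product of $\R^{n-2}$ with a cone and the edge runs out to infinity. We combine Lohkamp's compactification \cite{Lo} with the descent of Schoen and Yau \cite{SY}, keeping track of the curvature carried by the edge. In Theorem \ref{sharp} (ii) the mass is negative. The mechanism resembles the breaking of a cosmic string by a pair of black holes \cite{EHKT}.

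The link between the mass and the flow is a one-sided gradient inequality for
$$
I(u)=\frac12\langle Lu,u\rangle-\frac1{p+1}\int_M|u|^{p+1}.
$$
When $Y>0$ we norm $H^1(M)$ by $\|u\|=\langle Lu,u\rangle^{1/2}$ and write $\|\cdot\|_*$ for the dual norm.

\begin{theorem}\label{loj}
Under the assumptions of Theorem \ref{main}, let $Y>0$. For every $c\in\R$ there exist $\eta,\gamma>0$ such that all $u\ge0$ with $|I(u)-c|+\|I'(u)\|_*<\eta$ satisfy
$$
I(u)-c\le\|I'(u)\|_*^{1+\gamma}.
$$
\end{theorem}

The idea of proving such an inequality near bubbling configurations is Brendle's \cite{Br}. We use projected bubbles, as in \cite{Ba}, together with a pointwise bound that makes explicit interaction estimates unnecessary. This matters here, because bubbles may sit on the edge, stay away from it, or approach it at any rate. We do not treat $n\ge6$, angles that vary along an edge, or edges of higher codimension.

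Section 2 collects facts about the model cone. In Section 3 we define the mass, prove Theorem \ref{pmt} and construct test functions. Theorem \ref{loj} is proved in Section 4, and Theorems \ref{main} and \ref{sharp} in Section 5.

\section{The conformal Laplacian on manifolds with edges}

In smooth coordinates on $M$, the coefficients of $g$ are bounded and uniformly positive definite. The curvature of $\bar g$ is bounded, so $R=O(\rho^{\tau-2})$. Since $(2-\tau)n<4$, we have $R\in L^s$ for some $s>n/2$. Hence $H^1(M)$ is the usual Sobolev space and the De Giorgi--Nash--Moser theory applies to $L$; see \cite[Chapter 8]{GT}. If $Y>0$, the kernel of $L^{-1}$ is symmetric, positive and continuous off the diagonal, and
\begin{equation}\label{green}
\|u\|_{L^{p+1}}\le C\|u\|,\qquad L^{-1}(x,y)\le C\dist(x,y)^{2-n}.
\end{equation}
These constants do not change when $g$ is multiplied by a constant. We put $p_*=(p+1)/p$, so that $\|f\|_*\le C\|f\|_{L^{p_*}}$. Points and $\Sigma$ have zero capacity, so bounded sub- and supersolutions extend across them.

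Let $\R^n_\beta$ be $\R^{n-2}\times\R^2$ with the metric $g_0=dz^2+d\rho^2+\beta^2\rho^2d\theta^2$, let $r=(|z|^2+\rho^2)^{1/2}$, and let $S^n_\beta$ be the unit sphere of $\R^{n+1}_\beta$. As for $\beta=1$, inversion and stereographic projection from a point of the edge are conformal. A \emph{chart at} $x\in M$ identifies a neighborhood of $x$ with a ball $\{r<r_0\}\subset\R^n_{\beta(x)}$, $r_0$ small, so that $h=g-g_0$ satisfies
\begin{equation}\label{chart}
|h|\le Cr^\tau,\qquad|\nabla h|\le Cr^{\tau-1},\qquad|\nabla^2h|\le C\rho^{\tau-2}.
\end{equation}
For $x\in\Sigma$ we obtain it from normal coordinates for $g_\Sigma$ and a gauge with $A(x)=0$. For $x\notin\Sigma$ we use a quadratic change of coordinates with $h(0)=0$ and $\nabla h(0)=0$. Locally in $\Sigma$ and in $M\setminus\Sigma$, we choose the charts to depend smoothly on $x$.

We shall produce edge metrics in two ways. First, if $\psi$ is a smooth radial cutoff, then $g_0+\psi h$ is of the form \eqref{edge}, with $A$ and $g_\Sigma-dz^2$ multiplied by $\psi|_{\rho=0}$. Second, take a smooth metric invariant under the action of $O(2)$ on the normal plane and replace $d\theta$ by $\beta\,d\theta$. Fermi coordinates show that the result is of the form \eqref{edge} with $\tau=2$.

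Separation of variables shows that the homogeneous harmonic functions of locally finite energy on $\R^n_\beta$ are sums of products of $\rho^{|l|/\beta}e^{il\theta}$, $l\in\mathbb Z$, with polynomials in $(z,\rho^2)$. For $\beta<1$, those of degree less than $\alpha_0=\min\{2,1/\beta\}$ are affine functions of $z$.

\begin{lemma}\label{grad}
Let $\beta_j<1$ and let $\phi$ be positive and H\"older continuous near a point of $\Sigma_j$. If $u\in H^1$ and $\Div(\phi\nabla u)$ is bounded there, then $\nabla u$ is locally bounded.
\end{lemma}
\begin{proof}
Use a chart at any nearby point of $\Sigma_j$. Let $\Psi(s)$ be the $L^2$-mean of $|\nabla u|$ over $\{r<s\}$, and let $\Phi(s)$ be the least such mean of $|\nabla(u-\ell)|$ over linear functions $\ell$ of $z$. Up to a constant factor, the coefficients differ from those of the model by $O(s^\alpha)$ for some $\alpha\in(0,1)$. Comparison with the $g_0$-harmonic function with the same boundary values gives
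$$
\Phi(\delta s)\le C\delta^{\alpha_0-1}\Phi(s)+C_\delta s^\alpha(\Psi(s)+1),\qquad 0<\delta<1.
$$
Since $\alpha_0>1$, Campanato's iteration shows that $\Phi$ decays like a power and $\Psi$ is bounded. Now apply the interior gradient estimate on balls of radius comparable to their distance from $\Sigma$.
\end{proof}

Next we recall a form of Obata's identity, cf.\ \cite{CFP}. Let $V>0$ solve $-\Delta V=\kappa V^p$, $\kappa\in\{0,1\}$, on a Ricci flat manifold. Put $v=V^{-2/(n-2)}$, let $B$ be the trace free Hessian of $v$, and let
$$
P=\Delta v=\frac1v\Big(\frac n2|\nabla v|^2+\frac{2\kappa}{n-2}\Big).
$$
Then $v\nabla P=nB(\nabla v)$ and $\Div B=\frac{n-1}n\nabla P$, so that
\begin{equation}\label{obata}
\Div(V^2\nabla P)=nv^{1-n}|B|^2.
\end{equation}
With $c_0=(n(n-2))^{(n-2)/4}$, set
$$
U_\e=c_0\Big(\frac{\e}{\e^2+r^2}\Big)^{\frac{n-2}2},\quad U=U_1,\quad \Gamma=c_0r^{2-n},\quad I_0=\frac1n\int_{\R^n}U^{p+1}.
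$$
For $\xi=(y,s)$ let $U^\xi=U_{e^s}(\cdot-y)$, where $y\in\R^{n-2}$ if $\beta<1$ and $y\in\R^n$ if $\beta=1$. On $\R^n_\beta$ we have $I(U^\xi)=\beta I_0$. Let $Z_i=\partial_{\xi_i}U^\xi|_{\xi=0}$.

\begin{lemma}\label{bubbles}
Let $\beta\le1$. The nonzero solutions $V\ge0$ of $-\Delta V=V^p$ in $\dot H^1(\R^n_\beta)$ are the functions $U^\xi$. The problem $-\Delta\psi=\mu U^{p-1}\psi$ in $\dot H^1(\R^n_\beta)$ has discrete spectrum. Its first two eigenvalues are $1$ and $p$, with eigenspaces spanned by $U$ and by the $Z_i$, respectively.
\end{lemma}
\begin{proof}
By the Brezis--Kato argument, Harnack's inequality and Lemma \ref{grad}, both $V$ and its Kelvin transform are positive and locally Lipschitz. Hence $V$ is comparable to $(1+r)^{2-n}$ and $|\nabla V|\le C(1+r)^{1-n}$, so $P$ is bounded. For $\psi$ compactly supported off the edge, \eqref{obata} gives $\int\psi^2V^2|\nabla P|^2\le C\int V^2|\nabla\psi|^2$. We can let $\psi\to1$ so that the right-hand side tends to zero. Thus $P$ is constant, $B=0$, and $v-Pr^2/(2n)$ has parallel gradient. If $\beta<1$, the holonomy forces this gradient to be tangent to $\R^{n-2}$. Hence $V=U^\xi$.

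Stereographic projection turns the eigenvalue problem into that of the Laplacian on $S^n_\beta$. The values $\mu=1$ and $\mu=p$ correspond to harmonic functions of degree $0$ and $1$ on $\R^{n+1}_\beta$, so the list above gives the last assertion.
\end{proof}

\begin{lemma}\label{conemass}
Let $x\in\R^n_\beta$ lie off the edge. Near $x$, write the minimal Green function as a positive multiple of $\dist(x,\cdot)^{2-n}+H$. Then $H(x)$ has the sign of $1-\beta$.
\end{lemma}
\begin{proof}
The metric $\rho^{-2}g_0$ is the product of hyperbolic space $\mathbb H^{n-1}$ with a circle of length $2\pi\beta$. Its conformal Laplacian is $-\Delta_{\mathbb H}-\frac{(n-2)^2}4-\partial_s^2$. Let $k(t)$ be the diagonal heat kernel of $-\Delta_{\mathbb H}-\frac{(n-2)^2}4$. Along the circle through the pole, the minimal Green function is
$$
\sum_{j\in\mathbb Z}\mathcal G(s+2\pi\beta j),\qquad \mathcal G(s)=\int_0^\infty k(t)(4\pi t)^{-1/2}e^{-s^2/4t}\,dt.
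$$
Since $H=0$ when $\beta=1$, $H(x)$ is a positive multiple of $\sum_{j\ge1}(\mathcal G(2\pi\beta j)-\mathcal G(2\pi j))$. The function $\mathcal G$ is strictly decreasing on $(0,\infty)$.
\end{proof}

\section{The mass at a point of the edge}

In this section $Y>0$. Fix $x\in M$, a chart at $x$, and a radial cutoff $\chi$ supported in the chart and equal to $1$ near $x$. Write $\beta=\beta(x)$ and $a=\e^{(n-2)/2}$. Let $F=L(\chi\Gamma)$, computed pointwise off $\Sigma\cup\{x\}$. By \eqref{chart}, $|F|\le C\rho^{\tau-2}r^{2-n}$, which lies in $L^{p_*}$ because $\tau\ge1$ and $\tau>(n-2)/2$. Define
$$
H=-L^{-1}F,\qquad G_x=\chi\Gamma+H,\qquad f_\e=U_\e^p\,\mathbf 1_{\{r<\e^{1/(n+2)}\}},\qquad \bar u_\e=L^{-1}f_\e .
$$

\begin{proposition}\label{exp}
As $\e\to0$,
\begin{equation}\label{exp1}
\|a^{-1}(\bar u_\e-\chi U_\e)-H\|\to0,\qquad0\le L\bar u_\e\le\tfrac32\bar u_\e^p,\qquad\|I'(\bar u_\e)\|_*=o(a),
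\end{equation}
and there is a number $\m(x)$, the \emph{mass} in the given chart, such that
\begin{equation}\label{exp2}
I(\bar u_\e)=\beta I_0-(\m(x)+o(1))a^2.
\end{equation}
The errors are uniform over all metrics and charts with the same $\beta$, $\chi$ and constants in \eqref{green} and \eqref{chart}.
\end{proposition}
\begin{proof}
Let $v=\chi U_\e$, $F_\e=a^{-1}(Lv-f_\e)$ and $H_\e=-L^{-1}F_\e$, so that $\bar u_\e=v+aH_\e$. We have $|f_\e-v^p|\le Ca\e$ and $|LU_\e-U_\e^p|\le C\rho^{\tau-2}U_\e$. Hence $|F_\e|\le C\rho^{\tau-2}(\e+r)^{2-n}$ and $F_\e\to F$ in $L^{p_*}$, which gives the first assertion.

Fix $\tau'$ with $(n-2)/2<\tau'<\min\{\tau,n-2\}$. The integral of $\rho^{\tau-2}$ over any ball of radius $s$ is at most $Cs^{n+\tau-2}$. Summing over dyadic annuli in \eqref{green}, we find that in the chart
\begin{equation}\label{Hbound}
|H_\e|\le C(\e+r)^{\tau'+2-n}.
\end{equation}
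Thus $\bar u_\e/U_\e\to1$ uniformly on the support of $f_\e$, which gives the second assertion. Since $r^{\tau'+2-n}\in L^{p+1}$ and $v$ concentrates at $x$, we also get $\|v^{p-1}H_\e\|_{L^{p_*}}\to0$. Therefore $I'(\bar u_\e)=f_\e-(v+aH_\e)^p$ is $o(a)$ in $L^{p_*}$. For the same reason, Taylor expansion at $v$ gives
$$
I(\bar u_\e)=I(v)-\tfrac12a^2\|F\|_*^2+o(a^2).
$$

Now expand the integrand of $I(v)$, including the volume element, in powers of $h$. The term of order zero is $\beta I_0+a^2j_0+o(a^2)$, where $j_0=\frac12\int(|\nabla(\chi\Gamma)|^2-|\nabla\Gamma|^2)$ on $\R^n_\beta$. Integration by parts brings the linear term to the form $\int\langle T(v),h\rangle$. The edge does not contribute, since $h$ and $\nabla h$ are bounded. Where $v=U_\e$, the tensor $T(v)$ is the gradient of $\int(\frac{c_n}2R-\frac1{p+1})$ at the round metric $U_\e^{4/(n-2)}g_0$. It vanishes there: its trace free part because that metric is Einstein, and its trace because $-\Delta U_\e=U_\e^p$. So $a^{-2}T(v)$ converges uniformly to a tensor $T$ supported away from $x$. The remainder is bounded by
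$$
C|h|^2(|\nabla v|^2+v^{p+1})+C(|\nabla h|^2+|h||\nabla^2h|)v^2\le Ca^2\rho^{\tau-2}r^{\tau+4-2n}.
$$
This is integrable because $\tau>(n-2)/2$. After division by $a^2$, the remainder converges pointwise to a function $Q(h)$. With $\mathcal J(h)=j_0+\int\langle T,h\rangle+\int Q(h)$ we obtain \eqref{exp2}, where
\begin{equation}\label{var}
-\m(x)=\mathcal J(h)-\frac12\|F\|_*^2=\min_{\phi\in H^1(M)}\Big\{\mathcal J(h)+\int_MF\phi+\frac12\|\phi\|^2\Big\}.
\end{equation}
The majorants, and the rates of convergence away from $x$, depend only on the stated data.
\end{proof}

Formula \eqref{var} is in the spirit of Hermann and Humbert \cite{HH}. We record some consequences.

\begin{remark}\label{rem}
{\bf (i)} Letting $\e\to0$ shows that $LG_x=c_1\beta\delta_x$, where $c_1=\int_{\R^n}U^p$. By \eqref{Hbound}, $G_x=(1+O(r^{\tau'}))\Gamma$.\\
{\bf (ii)} By dominated convergence, $\mathcal J(h)$ and $F\in L^{p_*}$ are continuous under almost everywhere convergence of $h,\nabla h,\nabla^2h$ subject to \eqref{chart}. In particular, $\m$ is continuous along our families of charts.\\
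{\bf (iii)} If $g$ is changed on a compact set not containing $x$, the expression in braces in \eqref{var} changes by the same amount as $\frac12\int(|\nabla G|^2+c_nRG^2)$ over that set, where $G=\chi\Gamma+\phi$.\\
{\bf (iv)} If $h=0$ near $x$, integration by parts gives $\mathcal J(h)=\frac12\int\chi\Gamma F$. Hence $\m(x)=-\frac12\int FG_x=\frac12c_1\beta H(x)$.
\end{remark}

The next lemma is the descent of \cite{SY} with a potential. We write $e(S)$ for the Euler characteristic.

\begin{lemma}\label{descent}
Let $N$ be a smooth, closed, connected and oriented Riemannian manifold of dimension $3\le k\le7$, with a map of nonzero degree to $T^{k-2}\times S^2$. Let $W\in C^\infty(N)$ and suppose that $-\Delta+c_k(R-W)>0$. Then $N$ contains a closed connected oriented surface $S$ that is mapped to $S^2$ with nonzero degree and satisfies $\int_SW<4\pi e(S)$.
\end{lemma}
\begin{proof}
Let $\phi>0$ be the first eigenfunction. Multiply the metric by $\phi^{4/(k-2)}$ and divide $W$ by the same factor. Integrals of $W$ over surfaces do not change, and now $R>W$. Minimize area in the homology class dual to the first circle factor. The minimizer is a sum of smooth oriented hypersurfaces, and one of them, $N'$, is mapped with nonzero degree to $T^{k-3}\times S^2$. Stability and the Gauss equation give
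$$
\int_{N'}|\nabla\psi|^2+\tfrac12(R_{N'}-W)\psi^2>0\qquad\text{for all }\psi\ne0.
$$
If $k=3$, take $\psi=1$. Otherwise $N'$ satisfies the hypothesis, because $c_{k-1}<1/2$, and we conclude by induction.
\end{proof}

{\bf Proof of Theorem \ref{pmt}.} Suppose that $\m(x)<0$.

{\em Step 1 {\em(}A flat chart{\em)}}. Replace $h$ by $(1-\chi(r/\delta))h$. As $\delta\to0$, these edge metrics converge uniformly to $g$, their scalar curvatures converge in $L^{n/2}$, and \eqref{chart} holds uniformly. By Remark \ref{rem} (ii) we may therefore assume that $h=0$ near $x$. Then $H(x)<0$.

{\em Step 2 {\em(}Compactification{\em)}}. Choose $s$ so that $h=0$, $\chi=1$ and $H<0$ on $\{r\le s\}$. Choose $\eta>0$ so that $G_x<(1-\eta)\Gamma$ on $\{r=s\}$. Let $\tilde G=\min\{G_x,(1-\eta)\Gamma\}$ on $\{r\le s\}$ and $\tilde G=G_x$ elsewhere. This is a positive weak supersolution of $L$ on $M\setminus\{x\}$ that equals $(1-\eta)\Gamma$ near $x$. By the strong maximum principle it is not a solution.

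Let $\psi>0$ be a smooth radial function that equals $r^{2-n}$ near $x$ and $1$ outside $\{r<s\}$. The edge metric $\psi^{4/(n-2)}g$ has an end isometric to the complement of a ball in $\R^n_\beta$, on which the supersolution $\tilde G/\psi$ is constant.

Let $\mathcal P$ be the double of a Euclidean triangle with angles $\pi b_1,\pi b_2,\pi b_3$, where $b_1=\beta$ if $x\in\Sigma$. It is a flat sphere with three cone points, and $\sum_l(1-b_l)=2$. If $\mathcal P$ and the flat torus $T^{n-2}$ are large, their product contains a large ball of $\R^n_\beta$. Replace this ball by the corresponding compact part of $M\setminus\{x\}$. We obtain an edge metric $g_N$ on $N=M\#(T^{n-2}\times\mathcal P)$. Its conformal Laplacian has a positive supersolution that is not a solution, and hence is positive. The edges of $N$ are the $\Sigma_j$ and three tori $T_1,T_2,T_3$, except that $\Sigma_i$ and $T_1$ are joined into $\Sigma_i\#T_1$ if $x\in\Sigma_i$.

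{\em Step 3 {\em(}Rounding off the edges{\em)}}. Consider an edge $\Sigma'$ of $N$ with cone angle $2\pi b$. Cut off the tensor $E$ in \eqref{edge} between $\rho=2\delta$ and $\rho=\delta$. Fix $0<\rho_0<1-b$ and a smooth concave function $\varphi_1$ on $[\rho_0,\infty)$ that equals $\rho-\rho_0$ near $\rho_0$ and $b\rho$ for $\rho\ge1$. Put $\varphi(\rho)=\delta\varphi_1(\rho/\delta)$ and replace $\{\rho\le\delta\}$ by $\{\delta\rho_0\le\rho\le\delta\}$ with the metric $d\rho^2+\varphi^2\vartheta^2+g_\Sigma$. This metric closes up smoothly and has scalar curvature $-2\varphi''/\varphi+O(1)$. Doing this at every edge gives smooth metrics $g_\delta$ on $N$, uniformly bi-Lipschitz to $g_N$. The form
$$
\omega=d\big((b-\varphi')\vartheta\big)=-\varphi''d\rho\wedge\vartheta+(b-\varphi')\,dA
$$
is smooth, closed and supported in $\{\rho\le\delta\}$, with fibre integral $2\pi(1-b)$. So it is Poincar\'e dual to $2\pi(1-b)[\Sigma']$. Its comass is at most $-\varphi''/\varphi+C$.

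Let $W$ be $-2\varphi''/\varphi$ plus $2C$ times a cutoff function that equals $1$ on $\{\rho\le\delta\}$ and vanishes outside $\{\rho\le2\delta\}$. Then $R_{g_\delta}-W$ equals $R_{g_N}$ outside the tubes $\{\rho\le2\delta\}$. Inside them it is $O(\delta^{\tau-2})$, which tends to zero in $L^{n/2}$. It follows that $-\Delta_{g_\delta}+c_n(R_{g_\delta}-W)>0$ for small $\delta$. Indeed, otherwise a weak $H^1$-limit of $L^2$-normalized first eigenfunctions would contradict Step 2. Lemma \ref{descent} now gives a surface $S$, of degree $d\ne0$ over $\mathcal P$, with
\begin{equation}\label{count}
\sum_{\Sigma'}(1-b(\Sigma'))\,|S\cdot\Sigma'|\le\frac1{4\pi}\int_SW<e(S).
\end{equation}
In particular, $S$ is a sphere and the sum is less than $2$.

{\em Step 4 {\em(}Intersection numbers{\em)}}. If $x\notin\Sigma$, the three tori alone contribute $2|d|$ to \eqref{count}, which is impossible. Let $x\in\Sigma_i$, and let $S_M$ be the image of $S$ under the collapsing map $N\to M$. With suitable orientations, \eqref{count} reads
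$$
(1+\beta_i)|d|+(1-\beta_i)\,|d+S_M\cdot\Sigma_i|+\sum_{j\ne i}(1-\beta_j)\,|S_M\cdot\Sigma_j|<2.
$$
Hence $|d|=1$, $S_M\cdot\Sigma_i=-d$, and the last sum is less than $1-\beta_i$. So $S_M$ is a bad sphere. This contradiction proves $\m(x)\ge0$.

{\em Step 5 {\em(}Zero mass{\em)}}. Let $k$ be a symmetric tensor compactly supported off $\Sigma\cup\{x\}$. For small $t$ the mass of $g+tk$ is nonnegative. By \eqref{var} it is smooth in $t$, and its derivative can be computed with the minimizer $\phi=H$ held fixed. By Remark \ref{rem} (iii), this derivative is a nonzero multiple of the first variation of the total scalar curvature at the scalar flat metric $G_x^{4/(n-2)}g$. If $\m(x)=0$ it vanishes for all $k$, so this metric is Ricci flat. \hfill$\Box$

\medskip

A \emph{frame} is a sequence $(x_k,\e_k)$ with $x_k\to x$ and $\e_k\to0$, such that either all $x_k$ lie on one component of $\Sigma$, or $\dist(x_k,\Sigma)/\e_k\to\infty$. Its \emph{model} is $\R^n_\beta$, $\beta=\beta(x_k)$. For $V\in\dot H^1(\R^n_\beta)$ put $T_kV=\chi\,\e_k^{(2-n)/2}V(\cdot/\e_k)$ in the chart at $x_k$. If $x_k\notin\Sigma$ and $x\in\Sigma$, we take the chart and $\chi$ of radius proportional to $\dist(x_k,\Sigma)$. In all cases $\|T_kV\|\to\|\nabla V\|_{L^2}$.

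\begin{proposition}[Test functions]\label{test}
Under the assumptions of Theorem \ref{pmt}, let a frame be given. For large $k$ there are positive functions $v_k^\xi\in H^1(M)$, continuous in $\xi$ for $|\xi|\le1$, such that uniformly in $\xi$:\\
{\em (T1)} $\|v_k^\xi-T_kU^\xi\|\to0$.\\
{\em (T2)} $0\le Lv_k^\xi\le\frac32(v_k^\xi)^p$.\\
{\em (T3)} $I(v_k^\xi)\le\beta I_0$ and $\|I'(v_k^\xi)\|_*^2\le o(1)\,(\beta I_0-I(v_k^\xi))$.
\end{proposition}
\begin{proof}
For $\xi=(y,s)$ let $x'$ be the point with coordinate $\e_ky$ in the chart at $x_k$, and let $\e=e^s\e_k$.

{\em Case $x_k\notin\Sigma$, $x\in\Sigma$}. Rescale lengths by $1/\dist(x_k,\Sigma)$. With the corresponding scaling of functions, this preserves $I$, the norms and \eqref{green}. The rescaled pointed manifolds converge to $\R^n_{\beta(x)}$, pointed at distance one from the edge. The charts at $x'$ now have a fixed radius, $h\to0$ in $C^2$, and the rescaled $\e$ tends to zero. Inserting fixed compactly supported functions $\phi$ in \eqref{var}, we see that the lower limit of $\m(x')$ is at least the mass of the limit cone. This is positive by Lemma \ref{conemass} and Remark \ref{rem} (iv). Take for $v_k^\xi$ the function $\bar u_\e$ centered at $x'$, and apply Proposition \ref{exp}.

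In the remaining cases, $x'$ and $x$ lie in the same \emph{stratum} $\mathcal S$, which is either $M\setminus\Sigma$ or a component of $\Sigma$.

{\em Case $\m(x)>0$}. Take $\bar u_\e$ centered at $x'$ again, and use Remark \ref{rem} (ii).

{\em Case $\m(x)=0$}. We construct exact solutions, by an argument modelled on the sharp gradient estimate in \cite{Co}. Let $o\in\mathcal S\setminus\{x\}$. The function $V=G_o/G_x$ is harmonic for the Ricci flat metric $\hat g=G_x^{4/(n-2)}g$. In terms of $g$, the function in \eqref{obata} is
$$
P=\frac{2n}{(n-2)^2}(G_xG_o)^{-\frac2{n-2}}\,|\nabla\log(G_o/G_x)|^2,\qquad\text{and}\qquad\Div(G_o^2\nabla P)\ge0.
$$
By Lemma \ref{grad}, $P$ is locally bounded on $M\setminus\{x,o\}$, so the inequality holds across $\Sigma$.

On dyadic annuli around either pole, the rescalings of $V$ converge uniformly, by Remark \ref{rem} (i), and hence in $H^1$, by Caccioppoli's inequality. Since $\beta(x)=\beta(o)$, we have $G_x(o)=G_o(x)$. Therefore the $L^1$-means of $|P-P_0|$ over these annuli tend to zero at both poles, with the same constant $P_0=2n(c_0G_x(o))^{-2/(n-2)}$. The local bound for subsolutions gives $\limsup P\le P_0$ at both poles, so $P\le P_0$ by the maximum principle. The bounded supersolution $P_0-P$ extends across $x$, and the weak Harnack inequality shows that it vanishes identically.

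By \eqref{obata}, $B=0$. Hence $v^{-2}\hat g=G_o^{4/(n-2)}g$ is Einstein, and so Ricci flat. We may therefore fix $o$ and repeat the argument for the pair $(o,x')$. Put $\phi=G_o/G_o(x')$ and define $b$ by $c_0b^{2-n}=G_{x'}/\phi$. In the scalar flat metric $\phi^{4/(n-2)}g$, the constancy of $P$ means that $|\nabla b|=1$, and then $\Delta b=(n-1)/b$. Thus $v_k^\xi=\phi\,U_\e(b)$ is a bounded solution of $Lv=v^p$. The flux of $b^{2-n}$ through its level sets is constant, so the coarea formula gives $\int(v_k^\xi)^{p+1}=n\beta I_0$. This proves (T2) and (T3).

By Remark \ref{rem} (i), the rescalings of $v_k^\xi$ converge locally uniformly to $U^\xi$. As the $L^{p+1}$-norms agree, (T1) holds in $L^{p+1}$, and then in $H^1$ by the equation. Continuity in $\xi$ follows in the same way from pointwise continuity.
\end{proof}

\section{The gradient inequality}

{\bf Proof of Theorem \ref{loj}.} If the theorem fails, there are $u_k\ge0$ with $I(u_k)\to c$, $\delta_k=\|I'(u_k)\|_*\to0$ and $I(u_k)-c>\delta_k^{1+1/k}$. So it suffices to show that, along a subsequence,
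\begin{equation}\label{goal}
I(u_k)-c\le C\delta_k^{1+\gamma}
\end{equation}
for some $C,\gamma>0$, which may depend on the sequence.

{\em Step 1 {\em(}Decomposition{\em)}}. Struwe's description \cite{St} of such sequences carries over as follows. The sequence is bounded in $H^1(M)$. Its weak limit $u_*$ solves $Lu_*=u_*^p$, so it is either zero or positive and continuous. Apply the profile decomposition \cite{Ge}, which concerns only the space $H^1(M)$. It writes $u_k-u_*$ as a sum of mutually orthogonal concentrating profiles and a remainder that is small in $L^{p+1}$, each profile being a weak limit of rescalings of $u_k$.

If a center stays within a bounded multiple of its scale from $\Sigma$, move it to $\Sigma$. Each profile then belongs to a frame and is a nonnegative solution of $-\Delta V=V^p$ on the model. By Lemma \ref{bubbles} it equals $U$, after adjusting the frame. In particular there are finitely many profiles. Denote their frames by $T_k^j$ and their angle parameters by $b_j$, $1\le j\le l$. Then $u_k-u_*-\sum_jT_k^jU\to0$ in $L^{p+1}$. Since $I'(u_k)\to0$ and $I'(T_k^jU)\to0$, applying $L^{-1}$ gives convergence in $H^1$. Hence
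$$
c=I(u_*)+\sum_{j=1}^lb_jI_0.
$$

{\em Step 2 {\em(}Choice of parameters{\em)}}. Suppose that $u_*>0$. The kernel $K$ of $I''(u_*)$ is finite dimensional and consists of continuous functions. The orthogonal projection $\Pi$ onto $K$ in $H^1(M)$ extends boundedly to $C(M)$. Near $u_*$, the map $u\mapsto u-L^{-1}u^p$ is analytic on $C(M)$, and its derivative at $u_*$ is invertible on $\ker\Pi$. The implicit function theorem gives an analytic family $u_\zeta\in C(M)\cap H^1(M)$, for small $\zeta\in K$, that passes through $u_*$ and satisfies
$$
\Pi(u_\zeta-u_*)=\zeta,\qquad I'(u_\zeta)\in LK.
$$
The gradient of $\zeta\mapsto I(u_\zeta)$ has norm $\mu=\|I'(u_\zeta)\|_*$. By \L ojasiewicz's inequality for analytic functions,
\begin{equation}\label{finite}
|I(u_\zeta)-I(u_*)|\le C\mu^{1+\gamma}
\end{equation}
for some $\gamma\in(0,1)$. Also, $u_\zeta$ satisfies (T2) for small $\zeta$. If $u_*=0$, put $K=\{0\}$ and $u_\zeta=0$.

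Let $v_0=u_\zeta$, and let $v_j=v_k^{\xi_j}$ be the test function of the $j$-th frame. Put $\sigma=\sum_{j=0}^lv_j$ and $w=u_k-\sigma$. We choose the parameters so that
\begin{equation}\label{orth}
\Pi w=0,\qquad\langle Lw,T_k^jZ_i\rangle=0\quad\text{for all }i,j.
\end{equation}
This is possible by degree theory. Indeed, by (T1), the left-hand sides converge, uniformly for small parameters, to $-\zeta$ and $\int\nabla(U-U^{\xi_j})\cdot\nabla Z_i$, and this limit map has a nondegenerate zero at the origin. The parameters so obtained tend to zero, and $\|w\|\to0$.

{\em Step 3 {\em(}The remainder{\em)}}. For large $k$, any $\psi$ satisfying \eqref{orth} obeys $\|\psi\|\le C\|I''(\sigma)\psi\|_*$. Otherwise there are such $\psi_k$ of norm one with $L\psi_k-p\sigma^{p-1}\psi_k\to0$. The weak limit of $\psi_k$ lies in $K$ and is orthogonal to $K$. By Lemma \ref{bubbles}, its weak limit in each frame lies in the span of the $Z_i$ and is orthogonal to it. So all these limits vanish. Then $\sigma^{p-1}\psi_k\to0$ in $L^{p_*}$, and $\|\psi_k\|\to0$, a contradiction.

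Since $p>2$, $I''$ is Lipschitz on bounded sets. Taylor expansion at $\sigma$ yields
\begin{equation}\label{rest}
\|w\|\le C(\delta_k+\|I'(\sigma)\|_*),\qquad I(u_k)\le I(\sigma)+C(\delta_k^2+\|I'(\sigma)\|_*^2).
\end{equation}

{\em Step 4 {\em(}Interactions{\em)}}. Put
$$
q=\sum_{i\ne j}\int_Mv_i^pv_j,\qquad D=\frac q4+\sum_{j=1}^l\big(b_jI_0-I(v_j)\big),
$$
where the first sum runs over ordered pairs in $\{0,\dots,l\}$. All terms are nonnegative and tend to zero. For $s,t\ge0$, integrating $(x+y)^{p-1}\ge x^{p-1}+y^{p-1}$ over $[0,s]\times[0,t]$ gives
$$
(s+t)^{p+1}\ge s^{p+1}+t^{p+1}+(p+1)(s^pt+st^p).
$$
By induction, $\int\sigma^{p+1}\ge\sum_j\int v_j^{p+1}+(p+1)q$. By (T2), $\frac12\sum_{i\ne j}\langle Lv_i,v_j\rangle\le\frac34q$. Together with \eqref{finite}, this gives
\begin{equation}\label{gain}
I(\sigma)\le c+C\mu^{1+\gamma}-D.
\end{equation}
At a point where $v_i$ is the largest summand,
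$$
0\le\sigma^p-\sum_jv_j^p\le C\sum_{j\ne i}v_i^{p-1}v_j\qquad\text{and}\qquad(v_i^{p-1}v_j)^{p_*}\le v_i^pv_j.
$$
Hence $\|\sigma^p-\sum_jv_j^p\|_{L^{p_*}}\le Cq^{p/(p+1)}\le o(1)\sqrt q$. By (T3),
\begin{equation}\label{err}
\|I'(\sigma)\|_*\le\mu+o(1)\sqrt D.
\end{equation}

{\em Step 5 {\em(}Conclusion{\em)}}. We claim that $\mu\le C(\delta_k+D)$. We may assume $u_*>0$. Let $\psi$ be the derivative of $u_\zeta$ in a unit direction of $K$, chosen so that $\langle I'(v_0),\psi\rangle=\mu$. The function $\psi$ is uniformly bounded. Moreover $I''(v_0)\psi\in LK$, which annihilates $w$. Thus
$$
\langle I'(u_k),\psi\rangle-\mu=\langle I'(\sigma)-I'(v_0),\psi\rangle+\langle(I''(\sigma)-I''(v_0))w,\psi\rangle+O(\|w\|^2).
$$
As $v_0$ lies between positive constants, $\sum_{j\ge1}\int(v_j+v_j^p)\le Cq$. By (T2), the first term on the right is therefore $O(q)$. The second is bounded by
$$
C\|w\|\sum_{j\ge1}\|v_j+v_j^{p-1}\|_{L^{p_*}}\le C\|w\|\,q^{p/(p+1)},
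$$
because $p_*$ and $(p-1)p_*$ lie in $[1,p]$. So $\mu\le C(\delta_k+q+\|w\|^2)$. Insert \eqref{rest} and \eqref{err} and absorb $\mu^2$ to obtain the claim. Finally, \eqref{rest}--\eqref{err} give
$$
I(u_k)-c\le C\delta_k^{1+\gamma}+CD^{1+\gamma}+o(1)D-D,
$$
which implies \eqref{goal} for large $k$. \hfill$\Box$

\section{Application: The critical porous medium equation on manifolds with edges}

We begin with global existence, cf.\ \cite{LV}. We include a short proof for our class of data.

\begin{lemma}\label{global}
Let $g$ be any edge metric and let $u_0$ be as in Theorem \ref{main}. Then \eqref{flow} has a unique solution, $\|u(t)\|_{L^{p+1}}=1$, and
\begin{equation}\label{diss}
\lambda'=-2p\Lambda^2,\qquad\text{where}\quad\Lambda=\|u^{(p-1)/2}\partial_tu\|_{L^2}.
\end{equation}
If $Y\le0$, the conclusions of Theorem \ref{main} hold. If $Y>0$, then $\partial_tu\le Cu$ for $t\ge1$, and an upper bound for $u(t)$ implies a positive lower bound, uniformly in $t\ge1$.
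\end{lemma}
\begin{proof}
The substitution $u=\tilde u/\|\tilde u\|_{L^{p+1}}$, $ds=\|\tilde u\|_{L^{p+1}}^{p-1}dt$ turns \eqref{flow} into $\partial_s\tilde u^p+L\tilde u=0$. Let $\phi>0$ be the first eigenfunction, $L\phi=\mu_1\phi$. It is continuous, and $v=\tilde u/\phi$ solves
$$
\phi^{p+1}\partial_sv^p=\Div(\phi^2\nabla v)-\mu_1\phi^2v.
$$
While $v$ lies between positive constants, this is uniformly parabolic with bounded measurable coefficients. Local existence, uniqueness and comparison are then standard, by truncation of the nonlinearity and implicit time discretization \cite{AltL}. Testing with $\partial_sv$ gives $\partial_sv\in L^2$, and the De Giorgi--Nash theorem gives continuity. Testing \eqref{flow} with $u$ and $\partial_tu$ gives the normalization and \eqref{diss}.

Let $Y<0$. Minimizing $\frac12\langle Lu,u\rangle+\frac1{p+1}\int|u|^{p+1}$ gives a positive continuous solution of $L\psi=-\psi^p$, a multiple of which attains $Y$. The functions $(C+\frac{p-1}ps)^{1/(p-1)}\psi$ solve the equation for $\tilde u$. Comparison with two of them proves global existence and convergence.

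Let $Y=0$. Then a multiple of $\phi$ attains $Y$. The function $v$ stays between positive constants and is equicontinuous. Its Dirichlet energy is nonincreasing and integrable in time, and $\int\phi^{p+1}v^p$ is conserved. Hence $v$ converges uniformly to a constant.

Let $Y>0$. Then $Y\le\lambda(t)\le\lambda(0)$, and comparison gives $u\le C\phi\,e^{\lambda(0)t/p}$. For $\kappa>1$, comparing $\tilde u$ with the solution $\kappa^{-1/(p-1)}\tilde u(\kappa s)$ gives the B\'enilan--Crandall inequality $\partial_s\tilde u\le\tilde u/((p-1)s)$. Apply it with initial time $t-t_0$, for a fixed small $t_0>0$. We get $\partial_tu\le Cu$, and hence $Lu\ge-Cu^p$, for $t\ge t_0$. If $u(t)\le C_1$, the weak Harnack inequality and $\int u\ge C_1^{-p}$ give a positive lower bound. So the solution is global.
\end{proof}

When $Y>0$ we put $v(t)=\lambda(t)^{1/(p-1)}u(t)$. Then $\langle I'(v),v\rangle=0$ and $I'(v)=-\lambda^{1/(p-1)}\partial_tu^p$. By H\"older's inequality,
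\begin{equation}\label{nehari}
I(v)=\lambda^{n/2}/n,\qquad\|I'(v)\|_*\le C\Lambda.
\end{equation}

{\bf Proof of Theorem \ref{main}.} We may assume $Y>0$. Let $\lambda_\infty=\lim\lambda(t)$. Theorem \ref{loj} and \eqref{nehari} give $\lambda-\lambda_\infty\le C\Lambda^{1+\gamma}$ for almost all large $t$. At times when $\Lambda$ is not small, this inequality is trivial. By \eqref{diss}, as long as $\lambda>\lambda_\infty$,
$$
-\frac d{dt}(\lambda-\lambda_\infty)^{\frac\gamma{1+\gamma}}\ge C^{-1}\Lambda.
$$
Hence $\Lambda$ is integrable, $u^{(p+1)/2}$ converges in $L^2$, and $u(t)\to u_\infty$ in $L^{p+1}$.

It follows that the functions $W_t=(\lambda+1)u^{p-1}+c_n|R|$ form a relatively compact subset of $L^{n/2}$. So $\int W_t\psi^2\le\eta\int|\nabla\psi|^2+C_\eta\int\psi^2$ for every $\eta>0$, uniformly in $t$. For $s>1$, test \eqref{flow} with $u^s$ and take $\psi=u^{(s+1)/2}$. For $y=\int u^{p+s}$ we obtain
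$$
\frac p{p+s}\,y'+y\le C_s\int_Mu^{s+1}\le C_s'\,y^{\frac{s+1}{s+p}}.
$$
Thus all $L^s$-norms of $u$ are bounded. Consequently
$$
L\int_{t-1}^tu=u^p(t-1)-u^p(t)+\int_{t-1}^t\lambda u^p
$$
is bounded in $L^n$, and $\int_{t-1}^tu$ is uniformly bounded by \eqref{green}. Since $\partial_tu\le Cu$, so is $u(t)$. Lemma \ref{global} gives a positive lower bound, and the De Giorgi--Nash theorem gives equicontinuity. The convergence is therefore uniform. Passing to the limit along times with $\Lambda\to0$ gives $Lu_\infty=\lambda_\infty u_\infty^p$.

Finally, let $c=Y^{n/2}/n$. By Theorem \ref{loj}, no positive critical point of $I$ has energy in $(c,c+\eta)$. If $\lambda(0)$ is close enough to $Y$, then $\lambda_\infty=Y$, and $u_\infty$ is a minimizer. \hfill$\Box$

\medskip

For the examples we use the following criterion. The symmetry serves to hold the center of a bubble in place.

\begin{lemma}\label{trap}
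Let $Y>0$, $\beta=\beta(x)\le1$, $h=0$ near $x$ and $\m(x)<0$. Suppose that an isometric involution acts in the chart by $z\mapsto-z$ if $x\in\Sigma$, or by $-\mathrm{id}$ if $x\notin\Sigma$. Then \eqref{flow} has an unbounded solution.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of nonzero invariant $u\ge0$ with $\langle I'(u),u\rangle=0$. Let $d(u)=\inf_\e(\|u-\bar u_\e\|+\e)$, the infimum taken over small $\e>0$. This function is continuous and positive. We claim that, for some $\eta>0$,
\begin{equation}\label{barrier}
I'(u)\ne0\quad\text{and}\quad I(u)\ge\beta I_0+d(u)^4\qquad\text{if }u\in\mathcal N,\ d(u)\le\eta.
\end{equation}
It suffices to verify this for large $k$ along any sequence in $\mathcal N$ with $d(u_k)\to0$. As in Step 2 of Section 4, write $u_k=\bar u_\e+w$ with $\e\to0$, $\|w\|\to0$ and $w$ orthogonal to all $T_kZ_i$. For the translations, the orthogonality holds by symmetry.

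By \eqref{exp1}, the constraint defining $\mathcal N$ gives $\langle L\bar u_\e,w\rangle=o(a)+O(\|w\|^2)$. By Lemma \ref{bubbles} and the weak limit argument of Step 3, $I''(\bar u_\e)$ is uniformly positive on the orthogonal complement of $\bar u_\e$ and the $T_kZ_i$. Hence \eqref{exp2} gives $I(u_k)-\beta I_0\ge C^{-1}(\e^{n-2}+\|w\|^2)$. Since $n\le5$, this implies the energy bound in \eqref{barrier}.

Suppose that $I'(u_k)=0$ for infinitely many $k$. Then $\|w\|=o(a)$ as in \eqref{rest}, so $u_k/a\to G_x$ in $H^1$ away from $x$. Pohozaev's identity
$$
\int_{\{r=s\}}\Big(\frac{n-2}2u_k\partial_ru_k+s|\partial_ru_k|^2-\frac s2|\nabla u_k|^2+\frac s{p+1}u_k^{p+1}\Big)=0
$$
holds for small $s$, since $\nabla u_k$ is bounded by Lemma \ref{grad}. Divide by $a^2$, average in $s$ and let $k\to\infty$. The same identity follows for $G_x=\Gamma+H$, without the last term. Letting $s\to0$ gives $H(x)=0$, contrary to $\m(x)<0$. This proves \eqref{barrier}.

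Start the flow at the normalization of $\bar u_\e$, with $\e$ so small that $d(v(0))<\eta$ and $I(v(0))<\beta I_0+\eta^4$. By uniqueness, $v(t)\in\mathcal N$. Since $I(v(t))$ is nonincreasing, \eqref{barrier} gives $d(v(t))<\eta$ for all $t$. If $u$ were bounded, then along suitable times with $\Lambda\to0$, $v(t)$ would converge in $H^1$ to a critical point with $d\le\eta$. This contradicts \eqref{barrier}.
\end{proof}

{\bf Proof of Theorem \ref{sharp}.} {\bf (i)} On $S^n_\beta$ consider the point $x=(z,\rho,\theta)=(0,1,0)$ and the involution $(z,\rho,\theta)\mapsto(-z,\rho,-\theta)$. Make the metric flat near $x$ by an invariant conformal change. By conformal covariance and Lemma \ref{conemass}, $\m(x)<0$. Apply Lemma \ref{trap}.

{\bf (ii)} Start with $S^2_\beta\times\R/\ell\mathbb Z$, $\ell\ge2$, with the metric $ds^2+\beta^2\sin^2\!s\,d\theta^2+dt^2$. It has two edges, $s=0$ and $s=\pi$, and $L=-\Delta+\frac14$. The Green function with pole $x=\{s=t=0\}$ is
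$$
G=c_0\sum_{j\in\mathbb Z}\big(2\cosh(t+j\ell)-2\cos s\big)^{-1/2}.
$$
A conformal change near $x$, independent of $\ell$ and $\theta$ and even in $t$, makes the metric flat there and turns the term $j=0$ into $\Gamma$. So the mass is $O(e^{-\ell/2})$. The quadratic forms below are conformally covariant, and we compute them in the product metric.

Round off the tip $s=\pi$ of $S^2_\beta$ inside $\mathcal T=\{s>\pi-\delta\}$, using a concave profile as in the proof of Theorem \ref{pmt}. The new metric has a single edge and is uniformly bi-Lipschitz to the old one. The cap has Gauss curvature $0\le K\le C\delta^{-2}$ and total curvature at least $2\pi(1-\beta)$. In particular $Y>0$. Let $\m_\delta$ be the new mass at $x$.

The constants below do not depend on $\delta$ or $\ell$. On $\mathcal T$ we have $G+|\nabla G|\le Ce^{-|t|/2}$ for $|t|\le\ell/2$, so $\|G\|_{H^1(\mathcal T)}\le C\delta$. Without the term $\frac14\int_{\mathcal T}K\phi^2$, the new quadratic form is uniformly coercive, and it differs from the old one by bounded coefficients supported in $\mathcal T$. Hence \eqref{var} and Remark \ref{rem} (iii) give
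$$
-2\m_\delta\ge-Ce^{-\ell/2}+\inf_\phi\Big\{c\|\phi\|_{H^1}^2-C\delta\|\phi\|_{H^1}-C\delta^2+\frac14\int_{\mathcal T}K(G+\phi)^2\Big\}.
$$
We have $\int_{\mathcal T}KG^2\ge c$. The embedding $H^1\hookrightarrow L^4$ on the two-dimensional slices gives $\int_{\mathcal T}K\phi^2\le C\delta^{-1}\|\phi\|_{H^1}^2$. Use $(G+\phi)^2\ge\kappa\delta(\frac12G^2-\phi^2)$ with a small fixed $\kappa>0$. We obtain
$$
-2\m_\delta\ge c\delta-C\delta^2-Ce^{-\ell/2}.
$$
This is positive if $\delta$ is small and then $\ell$ is large. Lemma \ref{trap}, with the involution $t\mapsto-t$, completes the proof. \hfill$\Box$

\end{document}
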